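\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\dd{{\mathrm d}}
\def\MSbar{\overline{\mathrm{MS}}}
\def\Li{\mathrm{Li}_2}
\def\Re{\mathrm{Re}\,}
\newcommand{\topic}[1]{\par\medskip\underline{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title{\Large Electroweak and Mixed Corrections to the Neutral Current
Drell-Yan Process beyond Longitudinal Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-loop electroweak corrections to $pp\to\ell^+\ell^-X$ are extended
from longitudinal to arbitrary polarization of both hadrons. The fully
differential result includes the polarized photon-induced channels and the
spin-dependent subtraction of mass singularities. For the double transverse
spin cross section, the photon phase space is integrated in closed form,
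including initial--final interference across the $Z$ resonance. At order
$\alpha\alpha_s$, the initial--final correction to this cross section is
found analytically for $\gamma$ and $Z$ exchange. For photon exchange, all
other terms of this order either cancel or reduce to quantities that have
already been computed.
\end{abstract}

\section{Introduction}

One-loop electroweak (EW) radiative corrections (RC) to the unpolarized
neutral current Drell-Yan (DY) process are well established,
see~\cite{Baur,Carloni,SANCNC,ArbSad,DH}. The {\tt SANC} group extended them
to longitudinally polarized hadrons~\cite{SANCpol,SANCnote}, and later treated
the charged current case~\cite{SANCcc}. The polarized cross section
of~\cite{SANCpol} is written for quark--antiquark annihilation, and transverse
polarization is left there for future work.

For transversely polarized hadrons~\cite{RS}, the QCD corrections are known at
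next-to-leading order (NLO)~\cite{VW,Vog98,MSSV,deF17} and, since recently, at
NNLO~\cite{NNLO}. These calculations keep the EW interaction at the Born
level. We know of no calculation of EW or mixed corrections for this case.

This paper contains three results.
\begin{enumerate}
\item The fully differential one-loop EW cross section for arbitrary
polarization vectors of the two hadrons,
Eqs.~(\ref{master})--(\ref{kernels}). The configurations
of~\cite{SANCpol,SANCnote} are a special case. For them we add the polarized
photon channels and a finite helicity-dependent subtraction term.
\item An analytic ${\cal O}(\alpha)$ formula, Eq.~(\ref{Omega}), for the
transverse spin observable studied in~\cite{MSSV,NNLO}.
\item The ${\cal O}(\alpha\alpha_s)$ initial--final correction to that
observable, Eq.~(\ref{if}), and the whole QCD$\otimes$QED correction for
photon exchange, Eq.~(\ref{mixed}).
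\end{enumerate}

Several ingredients are taken from earlier work. We use the one-loop form
factors and tree amplitudes of~\cite{DH}. The factorized form of
bremsstrahlung goes back to~\cite{Berends}. Transversely polarized beams were
treated with RC in $e^+e^-$ annihilation~\cite{BH,KKMC}, where parton
densities and their subtraction do not arise. Collinear helicity flip and
massive polarized splittings are discussed in~\cite{FS,Brodsky,DKK}. The
isolation of initial--final mixed corrections follows~\cite{DHS}, and the
replacement of a gluon by a photon follows~\cite{dFDF}.

\section{Different contributions to the polarized cross section}

We work in leading-twist collinear factorization for spin-$1/2$ hadrons. The
masses of the external fermions serve only as regulators, so terms that vanish
with them are dropped. In the subprocess
\[
q(p_1)+\bar q(p_2)\to\ell^-(p_3)+\ell^+(p_4)\;[+\gamma(k)]
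\]
the quark moves along the unit vector ${\bf e}_z$. We put
\[
s=(p_1+p_2)^2,\quad s'=M^2=(p_3+p_4)^2,\quad z=\frac{s'}{s},\quad
a=\frac{\alpha}{2\pi},\quad a_s=\frac{\alpha_s}{2\pi}.
\]
Transverse components are written as complex numbers,
$p_{j\perp}=p_j^x+ip_j^y=p_{jT}e^{i\phi_j}$. The polar angle of $\ell^-$ in
the partonic center-of-mass frame is $\theta$, and $c=\cos\theta$. The signs
of the helicities of $q$, $\ell^-$ and $\gamma$ are $\eta$, $\tau$ and $h$.
The Born form factors are
\[
F_{\eta\tau}(s)=Q_qQ_\ell+g_q^\eta g_\ell^\tau\,\chi_Z(s),\qquad
\chi_Z(s)=\frac{s}{s-M_Z^2+iM_Z\Gamma_Z},
\]
with $g_f^+=-Q_fs_W/c_W$ and $g_f^-=(I_f^3-Q_fs_W^2)/(s_Wc_W)$.

\topic{One-loop RC for arbitrary polarization}

Let hadron $n=1,2$ have longitudinal polarization $\Lambda_n$ along its
momentum, and transverse polarization $\xi_n$ at azimuth $\Phi_n$. Denote the
unpolarized, helicity and transversity densities by $q$, $\Delta q$ and
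$\delta q$. In the basis of spin projections on ${\bf e}_z$, the density
matrix of the quark is
\[
\frac12\begin{pmatrix}
q+\Lambda_1\Delta q & \xi_1e^{-i\Phi_1}\delta q\\
\xi_1e^{i\Phi_1}\delta q & q-\Lambda_1\Delta q
\end{pmatrix}.
\]
The antiquark matrix has the same form with
$(\Lambda_1,\xi_1,\Phi_1)\to(-\Lambda_2,\xi_2,\Phi_2)$.

Chirality is conserved along the massless quark line. Hence only the states
$|\!\uparrow\uparrow\rangle$ ($\eta=+$) and $|\!\downarrow\downarrow\rangle$
($\eta=-$) annihilate. Contracting their amplitudes with the two density
matrices gives
\begin{align}
\dd\sigma_{q\bar q}=\sum_q\int\dd x_1\dd x_2\,\Big\{&
\sum_{\eta}[q+\eta\Lambda_1\Delta q](x_1)\,
[\bar q-\eta\Lambda_2\Delta\bar q](x_2)\,\dd\hat\sigma_{\eta\eta}
\nonumber\\
&+2\xi_1\xi_2\,\delta q(x_1)\,\delta\bar q(x_2)\,
\Re\big[e^{-i(\Phi_1+\Phi_2)}\dd\hat\sigma_{+-}\big]\Big\}
+(1\leftrightarrow2),
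\label{master}
\end{align}
where
\[
\dd\hat\sigma_{\eta\eta'}=\frac1{24s}\sum_{\tau,h}
{\cal M}_{\eta\tau}^h\,{\cal M}_{\eta'\tau}^{h\,*}\;\Theta\,\dd{\rm PS}
\]
and $\Theta$ describes the cuts. In the term $(1\leftrightarrow2)$ the quark
moves in the opposite direction, so all azimuths change sign. The longitudinal
case needs only the diagonal entries. The new quantity is the complex entry
$\dd\hat\sigma_{+-}$.

We split the one-loop cross section into Born, virtual, soft, hard, collinear
and subtraction terms. Soft photons have $E_\gamma<\omega$. A splitting is
called collinear if its relative transverse momentum is below $k_0$, where
$m_f\ll k_0\ll\omega$. The collinear and subtraction terms have their own
heading below.

Without a hard photon there is one amplitude for each pair $(\eta,\tau)$, and
conservation of $J_z$ fixes its azimuthal dependence:
\begin{equation}
{\cal M}_{\eta\tau}=e^2e^{i\eta\phi_3}(1+\eta\tau c)\,
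\big[F_{\eta\tau}(s)+\delta F_{\eta\tau}(s,c)\big].
\label{virt}
\end{equation}
The Born angular factor is the $J=1$ rotation matrix. For photon exchange it
gives the familiar asymmetry
$\sin^2\theta\cos(2\phi_3-\Phi_1-\Phi_2)/(1+c^2)$~\cite{RS}.

In Eqs.~(2.4) and (3.1) of~\cite{DH}, the Born amplitude and the renormalized
one-loop EW amplitude are written as one spinor structure times scalar
functions $f^{\rm LO}$ and $f^{\rm virt}$, which are given there explicitly.
Therefore $\delta F=F f^{\rm virt}/f^{\rm LO}$, whatever the spinor phases.
The imaginary part of this ratio drops out of the diagonal entries, but it
must be kept in $\dd\hat\sigma_{+-}$. The only exception is a phase common to
both values of $\eta$, such as that of the photonic vertex factor.

Introduce the currents
\[
J_q=Q_q\Big(\frac{p_2}{p_2k}-\frac{p_1}{p_1k}\Big),\qquad
J_\ell=Q_\ell\Big(\frac{p_3}{p_3k}-\frac{p_4}{p_4k}\Big).
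\]
Soft emission does not depend on spin. It multiplies every Born entry by the
usual factor
\[
-e^2\int_{E_\gamma<\omega}\frac{\dd^3k}{(2\pi)^32E_\gamma}\,(J_q+J_\ell)^2,
\]
evaluated with the same photon and fermion masses as $\delta F$. The infrared
divergence of $\delta F/F$ is independent of the helicities. It therefore
cancels in $\dd\hat\sigma_{+-}$ as it does in the diagonal entries.

For hard photons, up to a phase that does not depend on $\eta$,
\begin{equation}
{\cal M}^h_{\eta\tau}=\frac{4e^3\,p_ip_j}{\sqrt{ss'}}\,e^{i\eta\phi_j}\,
\varepsilon_h^*\!\cdot\! J_{\eta\tau},\qquad
J_{\eta\tau}=F_{\eta\tau}(s')J_q+F_{\eta\tau}(s)J_\ell .
\label{hard}
\end{equation}
The index $i$ is $1$ for $h=\eta$ and $2$ otherwise. The index $j$ is $4$ for
$h=\tau$ and $3$ otherwise.

To derive (\ref{hard}), we write the tree amplitudes for $h=+$, Eq.~(3.8)
of~\cite{DH}, as a constant phase times
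\[
\frac{2\sqrt2\,e^3\langle ij\rangle^2}{\langle12\rangle\langle34\rangle}
\bigg[Q_qF_{\eta\tau}(s')
\frac{\langle12\rangle}{\langle1k\rangle\langle2k\rangle}
-Q_\ell F_{\eta\tau}(s)
\frac{\langle34\rangle}{\langle3k\rangle\langle4k\rangle}\bigg].
\]
For $h=-$ the spinor products are conjugated. The square bracket equals
$\varepsilon_h^*\cdot J_{\eta\tau}/\sqrt2$ up to the phase of $\varepsilon_h$.
The remaining dependence on $\eta$ is in $\langle ij\rangle^2$. Since $p_1$
and $p_2$ lie on the beam axis, the phase of
$\langle1j\rangle^2/\langle2j\rangle^2$ is a constant times
$e^{\pm2i\phi_j}$. The constant and the sign are fixed by the limit $k\to0$,
where the Born part of (\ref{virt}) times the eikonal factor must be
recovered. This gives (\ref{hard}).

Using $4(p_1p_j)(p_2p_j)=s\,p_{jT}^2$, we obtain
\begin{equation}
\dd\hat\sigma^{\rm hard}_{+-}=\frac{e^6}{6ss'}\sum_{\tau,h}p_{j\perp}^2\,
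(\varepsilon_h^*\!\cdot\! J_{+\tau})(\varepsilon_h^*\!\cdot\! J_{-\tau})^*\,
\Theta\,\dd{\rm PS}_3 .
\label{hardT}
\end{equation}

\topic{Photon-induced contributions}

We count the photon densities $\gamma$ and $\Delta\gamma$~\cite{dFPC} as
${\cal O}(\alpha)$ and keep their subprocesses at tree level. Here the cuts
are assumed to exclude small $M$ and small lepton transverse momenta.

A spin-$1/2$ hadron cannot supply two units of helicity flip, so its photon
density matrix is diagonal. In $q\gamma$ scattering, the incoming quark passes
its helicity to the unobserved outgoing quark. The off-diagonal quark entries
then drop out as well. Thus these channels do not depend on $\xi_{1,2}$.

For $q(p_1,\eta)+\gamma(k,h)\to q(p_2)+\ell^-+\ell^+$ we cross (\ref{hard}) by
$p_2\to-p_2$, $k\to-k$, $h\to-h$. With $t_q=(p_1-p_2)^2$ this gives
\begin{align}
\dd\sigma_{q\gamma}=\sum_{q,\eta,h,\tau}\int&\dd x_1\dd x_2\,
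[q+\eta\Lambda_1\Delta q](x_1)\,[\gamma+h\Lambda_2\Delta\gamma](x_2)
\nonumber\\
&\times\frac{e^6(p_ip_j)^2}{(p_1k)\,|t_q|\,s'}\,
\big|\varepsilon_h\!\cdot\![F_{\eta\tau}(s')J_q+F_{\eta\tau}(t_q)J_\ell]\big|^2
\,\Theta\,\dd{\rm PS}_3 .
\label{qgamma}
\end{align}
Now $i=2$ for $h=\eta$ and $i=1$ otherwise, while $j=3$ for $h=\tau$ and $j=4$
otherwise. For an antiquark of helicity $-\eta$ the squared amplitude is the
same, with $p_2$ incoming and $p_1$ outgoing. The terms with the hadrons
interchanged must be added.

Two photons produce a massless pair only if their helicities are opposite.
Hence
\begin{equation}
\dd\sigma_{\gamma\gamma}=\int\dd x_1\dd x_2\,
\big[\gamma(x_1)\gamma(x_2)
-\Lambda_1\Lambda_2\Delta\gamma(x_1)\Delta\gamma(x_2)\big]\,
\frac{\alpha^2}{s}\,\frac{1+c^2}{1-c^2}\,\Theta\,\dd c\,\dd\phi_3 .
\end{equation}

\topic{Collinear regions and factorization scheme}

In the collinear regions the regulator mass $m$ leaves finite spin-dependent
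terms. Consider a quark of helicity $\eta$ that emits a photon and keeps the
momentum fraction $z$. The nonzero splitting amplitudes~\cite{Brodsky,DKK} are
$(1-z)^{-1/2}[k_T^2+(1-z)^2m^2]^{-1}$ times
\[
\begin{array}{ll}
k_Te^{-ih\phi_k} & \text{without helicity flip, for } h=\eta,\\
z\,k_Te^{-ih\phi_k} & \text{without helicity flip, for } h=-\eta,\\
\pm(1-z)^2m & \text{with helicity flip, for } h=\eta .
\end{array}
\]
Products of a flip and a non-flip amplitude vanish on averaging over $\phi_k$.
So no term linear in the transverse polarizations survives, and the collinear
regions only modify the densities in (\ref{master}).

The squared flip amplitude enters $q$ and $\Delta q$ with opposite signs. It
does not enter $\delta q$, because the flips of $\eta=+$ and $\eta=-$ require
different photon helicities. The non-flip amplitudes contribute $2zk_T^2$ to
the numerator for $\delta q$.

The same amplitudes with $z\to1-z$ describe the transition $q\to\gamma$. For
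$\gamma\to q$, the squared amplitudes are $(k_T^2+m^2)^{-2}$ times
$z^2k_T^2+m^2$ for equal helicities and $(1-z)^2k_T^2$ for opposite
ones~\cite{DKK}. Every splitting therefore has the form
\begin{equation}
a\,e_*^2\int_0^{k_0^2}\dd k_T^2\,\frac{Pk_T^2+Um_*^2}{(k_T^2+m_*^2)^2}
=a\,e_*^2\Big[P\Big(\ln\frac{k_0^2}{m_*^2}-1\Big)+U\Big].
\label{coll}
\end{equation}
Here $e_*^2=3Q_q^2$ for a photon parent and $e_*^2=Q_q^2$ for a quark parent,
and
\[
\begin{array}{c|c|c|c|c}
\text{transition} & m_* & P & U & E\\ \hline
q\to q & (1-z)m & (1+z^2)/(1-z) & 1-z & 1-z\\
\Delta q\to\Delta q & (1-z)m & (1+z^2)/(1-z) & -(1-z) & 1-z\\
\delta q\to\delta q & (1-z)m & 2z/(1-z) & 0 & 0\\
\gamma\to q & m & z^2+(1-z)^2 & 1 & 2z(1-z)\\
\Delta\gamma\to\Delta q & m & 2z-1 & 1 & 2(1-z)\\
q\to\gamma & zm & [1+(1-z)^2]/z & z & z\\
\Delta q\to\Delta\gamma & zm & 2-z & z & -2(1-z)
\end{array}
\]
The collinear term is the convolution of (\ref{coll}) with the Born cross
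sections, soft photons being excluded. For photons collinear to a lepton, the
final spins are summed. The first row, with the lepton charge and mass, then
applies to every entry $\dd\hat\sigma_{\eta\eta'}$.

The last column specifies the $\MSbar$ scheme. For massless quarks in
$4-2\epsilon$ dimensions, the splitting function is $P-\epsilon E$. After
subtraction of the pole, the region $k_T<k_0$ gives
$ae_*^2[P\ln(k_0^2/\mu^2)+E]$, where $\mu$ is the factorization scale. We take
$E$ from~\cite{Vog96,Vog98,GSV}, including the standard finite renormalization
that restores quark helicity conservation.

The massive calculation reproduces the $\MSbar$ result if each density is
replaced by $f-a\sum_{f'}e_*^2\,d_{ff'}\otimes f'$, where
$d=P[\ln(\mu^2/m_*^2)-1]+U-E$. With $L=\ln(\mu^2/m^2)$ we find
\begin{align}
d_{qq}&=\Big[\frac{1+z^2}{1-z}\big(L-2\ln(1-z)-1\big)\Big]_+ ,\nonumber\\
\Delta d_{qq}&=d_{qq}-2(1-z),\nonumber\\
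\delta d_{qq}&=d_{qq}-(1-z)\big(L-2\ln(1-z)-1\big),\label{kernels}\\
d_{q\gamma}&=[z^2+(1-z)^2]L,\qquad \Delta d_{q\gamma}=(2z-1)L,\nonumber\\
d_{\gamma q}&=\frac{1+(1-z)^2}{z}(L-2\ln z-1),\qquad
\Delta d_{\gamma q}=(2-z)(L-2\ln z).\nonumber
\end{align}
The three quark kernels have the same term at $z=1$, because the soft and
photonic vertex factors do not depend on spin. The first line is the kernel
of~\cite{SANCnote}. The kernels $\Delta d_{q\gamma}$ and $\Delta d_{\gamma q}$
have the forms known from heavy quark production and from the polarized
Weizs\"acker--Williams spectrum~\cite{Buza,HSV}.

Only $d_{qq}$ is displayed in~\cite{SANCnote}. Equation~(\ref{kernels}) shows
that a calculation with massive quark spinors and $\MSbar$ helicity densities
also needs the term $-2(1-z)$. Its effect on the first moment of $\Delta q$ is
$aQ_q^2$, about $5\times10^{-4}$ for $u$ quarks. For transversity the kernel
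changes already in the logarithmic term. This completes the differential
one-loop result.

\topic{Transverse polarization effects in closed form}

We now integrate over all variables except the mass $M$ of the bare lepton
pair and $\phi=\phi_3$. A rotation of the final state about the beam by an
angle $\varphi$ multiplies $\dd\hat\sigma_{+-}$ by $e^{2i\varphi}$. It is
therefore enough to find the function $\Omega$ defined by
\[
\frac{\dd}{\dd z}\int e^{-2i\phi_3}\,\dd\hat\sigma_{+-}
=\frac{\pi\alpha^2}{18s'}\,\Omega .
\]
At the hadronic energy $\sqrt S$, the transverse part of (\ref{master})
becomes
\begin{align}
\frac{\dd\sigma_{TT}}{\dd M^2\dd\phi}
=\frac{\xi_1\xi_2\,\alpha^2}{18SM^2}\sum_q\int\frac{\dd x_1\dd x_2}{x_1x_2}\,
\Re\Big\{&e^{i(2\phi-\Phi_1-\Phi_2)}\nonumber\\
&\times\big[\delta q(x_1)\delta\bar q(x_2)\,\Omega
+\delta\bar q(x_1)\delta q(x_2)\,\Omega^*\big]\Big\}.
\label{sigTT}
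\end{align}
Through one loop in the Standard Model, with $\MSbar$ densities, our result is
\begin{equation}
\boxed{
\begin{aligned}
\Omega={}&[G(s)+V(s)]\,\delta(1-z)+aQ_q^2\,G(s')\,C(z)\\
&+aQ_\ell^2\,z\,G(s)\,D(z)+6aQ_qQ_\ell\,z\,H(s,s')\,I(z).
\end{aligned}}
\label{Omega}
\end{equation}
The couplings and propagators enter through
\begin{align*}
G(s)&=\sum_\tau F_{+\tau}(s)F^*_{-\tau}(s),\\
H(s,s')&=\sum_\tau\tau\big[F_{+\tau}(s')F^*_{-\tau}(s)
-F_{+\tau}(s)F^*_{-\tau}(s')\big],\\
V(s)&=\frac34\int_{-1}^1\dd c\,(1-c^2)\sum_\tau
\big[\delta\widetilde F_{+\tau}F^*_{-\tau}
+F_{+\tau}\,\delta\widetilde F^*_{-\tau}\big].
\end{align*}
Here $\delta\widetilde F$ is $\delta F$ without the photonic vertex factors.
It contains the self-energies, the weak vertices and all boxes. With
$L_M=\ln(s'/\mu^2)$, the radiator functions are
\begin{align}
C(z)={}&8z\Big[\frac{\ln(1-z)}{1-z}\Big]_+ +\frac{4zL_M}{(1-z)_+}
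-\frac{4z\ln z+6z\ln^2z}{1-z}+4(1-z)\nonumber\\
&+\Big(3L_M+\frac{2\pi^2}3-8\Big)\delta(1-z),\label{C}\\
D(z)={}&D_0(z)-6(1-z),\label{D}\\
I(z)={}&1+\frac{\Li(1-z)}{z}+z\,\Li\Big(1-\frac1z\Big)
-\frac{\pi^2}{6}\,\frac{(1-z)^2}{z}.\label{I}
\end{align}
The function $D_0$ is the standard unpolarized final state radiator,
\[
D_0(z)=\Big[2\,\frac{1+z^2}{1-z}\Big(\ln\frac{sz}{m_\ell^2}-1\Big)\Big]_+
+\frac32\,\delta(1-z),
\]
with the plus prescription taken at fixed $s$. The function $C$ is known from
QCD. We rederive it as a check, and because its derivation is needed for the
mixed corrections.

The three-body phase space at fixed $z$ has the volume
$s(1-z)\dd z/(128\pi^3)$. Denoting the average over it by
$\langle\dots\rangle$, we get from (\ref{hardT})
\begin{equation}
\Omega^{\rm hard}=3a(1-z)\sum_{\tau,h}\Big\langle e^{-2i\phi_3}p_{j\perp}^2\,
(\varepsilon_h^*\!\cdot\! J_{+\tau})(\varepsilon_h^*\!\cdot\! J_{-\tau})^*
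\Big\rangle .
\label{avg}
\end{equation}
We evaluate its three parts in turn.

{\it Initial state radiation.}
Here $|\varepsilon_h\cdot J_q|^2=2Q_q^2/k_T^2$ and $k_T^2=s(1-z)^2v(1-v)$,
where $v=(1-\cos\theta_k)/2$ is uniform on $(0,1)$. Let $r=p_3+p_4$ and
$\rho=r_T^2/s'=k_T^2/s'$.

We first average over the lepton direction at fixed $r$. After a longitudinal
boost, the pair moves transversely with velocity $\beta$, where
$\beta^2=\rho/(1+\rho)$. In this frame the angular density of the lepton is
$(1-\beta^2)/\{4\pi[1-\beta\sin\vartheta\cos(\phi_3-\phi_r)]^2\}$. Put
$b^2=1-\beta^2\sin^2\vartheta$. Integration over the azimuth gives
\begin{equation}
\big\langle e^{2i(\phi_r-\phi_3)}\big\rangle_r
=(1-\beta^2)\int_0^1\dd\cos\vartheta\,\Big[\frac1{b^3}-\frac2{b(1+b)}\Big]
=1-\frac{\ln(1+\rho)}{\rho}.
\label{phiavg}
\end{equation}
The last step uses the substitution
$\beta\cos\vartheta=\sqrt{1-\beta^2}\sinh t$. We also have
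$\langle p_3\rangle_r=r/2$ and
$\langle p_3^\mu p_3^\nu\rangle_r=r^\mu r^\nu/3-s'g^{\mu\nu}/12$. Hence
\begin{align}
\big\langle e^{-2i\phi_3}(p_{3\perp}^2+p_{4\perp}^2)\big\rangle_r
&=\big\langle 2p_{3T}^2-2r_\perp p_{3\perp}^*
+r_\perp^2e^{-2i\phi_3}\big\rangle_r=\frac{s'}3R,\nonumber\\
R&=1+2\rho-3\ln(1+\rho).\label{R}
\end{align}
The hard contribution to $C$ is therefore
\begin{equation}
\frac{2z}{1-z}\int_{k_T>k_0}\frac{\dd v}{v(1-v)}\,R .
\label{Cint}
\end{equation}
The constant term of $R$ integrates to $2\ln[s(1-z)^2/k_0^2]$. The two
collinear regions and the subtraction replace $k_0$ by $\mu$. Since
$1+\rho=[1+(1-z)v/z][1-(1-z)v]$, the other integrals are
\begin{equation}
\int_0^1\frac{\rho\,\dd v}{v(1-v)}=\frac{(1-z)^2}{z},\qquad
\int_0^1\frac{\ln(1+\rho)\,\dd v}{v(1-v)}
=-2\Li\Big(1-\frac1z\Big)-2\Li(1-z)=\ln^2z .
\label{vint}
\end{equation}
The soft and vertex terms are those of the unpolarized process. This gives
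(\ref{C}). Its $n$th Mellin moment is
\[
4S_1^2+12\big(S_3-\zeta(3)\big)+\frac4{n(n+1)}-8+\frac{4\pi^2}3+(3-4S_1)L_M,
\qquad S_p=\sum_{l=1}^nl^{-p}.
\]
Apart from the color factor, this is Eq.~(18) of~\cite{MSSV}. The agreement
tests both the phases in (\ref{hard}) and the kernel $\delta d_{qq}$.

{\it Final state radiation.}
Let $x_j=2E_j/\sqrt s$ and $y_j=1-x_j$ for $j=3,4$. Then $x_3+x_4=1+z$, and
$x_3$ is uniform on $(z,1)$. We have
\[
|\varepsilon_h\cdot J_\ell|^2=\frac{2Q_\ell^2z}{s\,y_3y_4},\qquad
\sin^2\theta_{34}=\frac{4z\,y_3y_4}{x_3^2x_4^2},
\]
where $\theta_{34}$ is the angle between the leptons. The function
$p_{4\perp}^2$ is a spherical harmonic of degree two. Its average over
rotations about ${\bf p}_3$ is therefore
$(E_4/E_3)^2P_2(\cos\theta_{34})\,p_{3\perp}^2$, with the Legendre polynomial
$P_2$. Averaging also over the direction of ${\bf p}_3$, we find that the hard
contribution to $D$ is
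\[
\int\dd x_3\,\frac{x_3^2+x_4^2P_2(\cos\theta_{34})}{y_3y_4}
=\int\dd x_3\,\frac{x_3^2+x_4^2}{y_3y_4}-6z\int_z^1\frac{\dd x_3}{x_3^2}.
\]
The first term on the right is the unpolarized one. Together with the
collinear, soft and vertex terms it gives $D_0$. The second term equals
$-6(1-z)$, which proves (\ref{D}).

{\it Initial--final interference.}
Put $X_h=(\varepsilon_h^*\cdot J_q)(\varepsilon_h\cdot J_\ell)$. The
interference part of the product of currents in (\ref{avg}) is
\[
F_{+\tau}(s')F_{-\tau}^*(s)\,X_h+F_{+\tau}(s)F^*_{-\tau}(s')\,X_h^* .
\]
Reflect all final momenta in the transverse plane. The weight
$e^{-2i\phi_3}p_{j\perp}^2$ is unchanged, while $\Re X_h=-J_q\cdot J_\ell/2$
changes sign. So the real part drops out, and so does the soft interference.
The infrared divergence of the boxes is odd in $c$ for the same reason, and
$V$ is finite.

The imaginary part of $X_h$ has the form $hY$. Summing over $h$ with the rule
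for $j$ in (\ref{hard}), we obtain
\begin{equation}
\Omega^{\rm int}=3a(1-z)\,H\,
\big\langle iYe^{-2i\phi_3}(p_{4\perp}^2-p_{3\perp}^2)\big\rangle .
\label{int1}
\end{equation}

Let $\bf n$ and $\bf m$ be the directions of $\ell^-$ and of the photon in the
center-of-mass frame, and let $\chi$ be the angle between them. Put
$u=(1-\cos\chi)/2$ and $w=1-(1-z)u$. Momentum conservation gives $x_3=z/w$, so
the normalized measure $\dd x_3/(1-z)$ equals $z\,\dd u/w^2$. In the Coulomb
gauge
\[
\varepsilon_h^*\cdot J_q=
\frac{2Q_q\,\boldsymbol\varepsilon_h^*\cdot{\bf e}_z}{E_\gamma\sin^2\theta_k},
\qquad
\varepsilon_h\cdot J_\ell=
-\frac{2Q_\ell\,w\,\boldsymbol\varepsilon_h\cdot{\bf n}}{E_\gamma\sin^2\chi}.
\]
The imaginary part of
$(\boldsymbol\varepsilon_h^*\cdot{\bf e}_z)(\boldsymbol\varepsilon_h\cdot{\bf n})$
is $h\,({\bf e}_z\times{\bf n})\cdot{\bf m}/2$. Choose the axes so that
$\phi_3=0$. Then
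\[
Y=-\frac{2Q_qQ_\ell\,w\,m_y\sin\theta}{E_\gamma^2\sin^2\theta_k\sin^2\chi},
\qquad
{\rm Im}\,(p_{4\perp}^2-p_{3\perp}^2)
=2E_\gamma m_y(E_3\sin\theta+E_\gamma m_x).
\]
The real part of $p_{4\perp}^2-p_{3\perp}^2$ is even in $m_y$ and does not
contribute.

Let $\psi$ be the azimuth of ${\bf e}_z$ about $\bf m$, measured from $\bf n$.
With $c_k=\cos\theta_k$ and $c_\chi=\cos\chi$, spherical trigonometry gives
\begin{gather*}
m_y^2\sin^2\theta=\sin^2\theta_k\sin^2\chi\sin^2\psi,\qquad
m_x\sin\theta=c_\chi-c\,c_k,\\
c=c_\chi c_k+\sin\chi\sin\theta_k\cos\psi .
\end{gather*}
The quantity to be averaged in (\ref{int1}) becomes
\begin{equation}
4Q_qQ_\ell\,\sin^2\psi\,
\Big[\frac{z}{1-z}+w\,\frac{c_\chi-c\,c_k}{1-c^2}\Big].
\label{int2}
\end{equation}

Averaging over the orientation of the event is the same as averaging over
${\bf e}_z$, with the measure $\dd c_k\dd\psi/(4\pi)$. We write
\[
\frac{c_\chi-c\,c_k}{1-c^2}
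=\frac12\Big[\frac{c_\chi-c_k}{1-c}+\frac{c_\chi+c_k}{1+c}\Big].
\]
The two terms are exchanged by ${\bf e}_z\to-{\bf e}_z$ and contribute
equally. Next we use
\[
\int_0^{2\pi}\frac{\dd\psi}{2\pi}\,\frac{\sin^2\psi}{A-B\cos\psi}
=\frac1{A+\sqrt{A^2-B^2}},
\]
with $A=1-c_\chi c_k$ and $A^2-B^2=(c_\chi-c_k)^2$. The average of
$\sin^2\psi\,(c_\chi-c\,c_k)/(1-c^2)$ is then $K(u)/2$, where
\[
K(u)=\int_{-1}^{c_\chi}\frac{(c_\chi-c_k)\,\dd c_k}{(1+c_\chi)(1-c_k)}
+\int_{c_\chi}^{1}\frac{(c_\chi-c_k)\,\dd c_k}{(1-c_\chi)(1+c_k)}
=\frac{u\ln u}{1-u}-\frac{(1-u)\ln(1-u)}{u}.
\]
Equations (\ref{int1}) and (\ref{int2}) now give the last term of
(\ref{Omega}), with
\[
I(z)=1+(1-z)\int_0^1\frac{K(u)}{w}\,\dd u .
\]
The remaining integral is done with
\begin{gather*}
\frac{u}{(1-u)w}=\frac1z\Big(\frac1{1-u}-\frac1w\Big),\qquad
\frac{1-u}{uw}=\frac1u-\frac zw,\\
(1-z)\int_0^1\frac{\ln u}{w}\,\dd u=-\Li(1-z),\qquad
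(1-z)\int_0^1\frac{\ln(1-u)}{w}\,\dd u=\Li\Big(1-\frac1z\Big),
\end{gather*}
and $\int_0^1\dd u\,\ln u/(1-u)=-\pi^2/6$. The outcome is (\ref{I}), and the
derivation of (\ref{Omega}) is complete.

Two consequences follow. First, the unpolarized final state factor cannot be
applied to $\dd\sigma_{TT}$, since $\int_0^1D_0\,\dd z=3/2$ while
$\int_0^1D\,\dd z=-3/2$. At fixed boson virtuality, inclusive final state
radiation multiplies the double spin asymmetry $A_{TT}$ by
\[
1-\frac{3\alpha}{2\pi}.
\]
Second, for real couplings
\[
\Re H=Q_qQ_\ell\,(g_q^+-g_q^-)(g_\ell^+-g_\ell^-)\,
\Re[\chi_Z(s')-\chi_Z(s)].
\]
The real-photon interference thus reaches the cosine modulation in
(\ref{sigTT}) only through the axial $\gamma Z$ term. Its $ZZ$ part is
imaginary and feeds the sine modulation. For identical hadrons the sine
modulation cancels in (\ref{sigTT}), but it survives in $p\bar p$ collisions.

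\topic{Mixed corrections beyond NLO}

Consider the terms of order $\alpha\alpha_s$ in which the gluon corrects the
production of the boson and the photon corrects its decay. They form a gauge
invariant set, which dominates the unpolarized mixed correction near the
resonance~\cite{DHS}. For $\gamma$ and $Z$ exchange we find
\begin{equation}
\boxed{
\begin{aligned}
\Omega^{\rm if}&=a\,a_sC_FQ_\ell^2\int_0^1\!\dd x\int_0^1\!\dd y\;
\delta(z-xy)\,y\,G(xs)\big[C(x)D(y)+2(1-y)\,C_0(x)\big],\\
C_0(x)&=12(1-x)-\frac{12x\ln^2x}{1-x}.
\end{aligned}}
\label{if}
\end{equation}
The boson virtuality $xs$ replaces $s'$ in $L_M$ and $s$ in $D_0$. The term
with $C_0$ is missed by a simple convolution of the two NLO corrections.

To derive (\ref{if}), go to the rest frame of the boson. Integrate the decay
tensor at fixed $y=M^2/(xs)$ and fixed direction $\bf n$ of $\ell^-$. No other
decay variable is needed, because the laboratory azimuth of a massless lepton
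depends on $\bf n$ and not on the lepton energy. By current conservation and
rotational invariance, the symmetric part of the tensor is
\[
{\cal A}(y)\,\tfrac12(\delta^{ij}-n^in^j)+{\cal B}(y)\,\delta^{ij}.
\]
With the couplings factored out, it is the same for both lepton chiralities,
by parity.

The trace of this tensor is the unpolarized spectrum, so
${\cal A}+3{\cal B}=\delta(1-y)+aQ_\ell^2D_0$. The Born production tensor of
the $+-$ entry is the tensor square of the null vector $(1,i,0)$. It is
traceless and does not see $\cal B$. The final state calculation above
therefore gives ${\cal A}=\delta(1-y)+aQ_\ell^2D$. Hence
${\cal B}=2aQ_\ell^2(1-y)$. As a check, its integral $aQ_\ell^2$ matches the
longitudinal quark coefficient $a_sC_F$ in $e^+e^-$ annihilation~\cite{NW}.

There is no gluon transversity in a spin-$1/2$ hadron, so the only real QCD
process at this order is gluon emission in $q\bar q$ annihilation. Its
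production tensor can be read off from the $J_q$ terms of (\ref{hardT}), with
$\alpha Q_q^2\to\alpha_sC_F$. Contracted with the Born decay tensor, it is
proportional to $p_{3\perp}^2+p_{4\perp}^2$ for both values of $\tau$. Thus the
antisymmetric part of the decay tensor does not contribute, and the structure
$\cal A$ is multiplied by $C$.

The tensor $\delta^{ij}$ is three times the angular average of
$(\delta^{ij}-n^in^j)/2$. For the structure $\cal B$, the factor
$p_{3\perp}^2+p_{4\perp}^2$ is therefore replaced by three times its average.
This equals $2r_\perp^2$, where $r$ is now the boson momentum. By
(\ref{phiavg}), the function $R$ in (\ref{R}) is replaced by
$6[\rho-\ln(1+\rho)]$. The integral (\ref{Cint}) is then finite, and
(\ref{vint}) gives $C_0$. The virtual and subtraction terms are proportional to
the Born production tensor and add nothing to $C_0$. Finally, the factor $y$
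converts the normalization $1/(xs)$ to $1/s'$. This proves (\ref{if}).

For photon exchange, that is, in QCD$\otimes$QED without weak bosons, we can
obtain the whole correction of order $\alpha\alpha_s$. We average the
distribution (\ref{sigTT}) over the choices $\phi=\phi_3$ and $\phi=\phi_4$.
In our normalization, Eq.~(15) of~\cite{NNLO} states that the NNLO QCD terms
are
\[
\Omega_{q\bar q}=4a_s^2G\,[C_F^2\,\omega_F+\dots],\qquad
\Omega_{qq}=\Omega_{\bar q\bar q}
=4a_s^2G\,C_F\Big(C_F-\frac{C_A}2\Big)\omega_{qq},
\]
with $G=2Q_q^2Q_\ell^2$. The omitted terms contain $C_A$ or $T_R$. The
channels $qq$ and $\bar q\bar q$ enter (\ref{sigTT}) with
$\delta q(x_1)\delta q(x_2)$ and $\delta\bar q(x_1)\delta\bar q(x_2)$. In terms
of these functions, the mixed correction is
\begin{equation}
\Omega^{\alpha\alpha_s}_{q\bar q}=\Omega^{\rm if}
+8a\,a_sC_FQ_q^2\,G\,\omega_F,\qquad
\Omega^{\alpha\alpha_s}_{qq}=\Omega^{\alpha\alpha_s}_{\bar q\bar q}
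=8a\,a_sC_FQ_q^2\,G\,\omega_{qq}.
\label{mixed}
\end{equation}
Here vacuum polarization, including its gluonic correction, is absorbed into
the effective charge of the exchanged photon in all lower-order terms.

To see this, note that a cut diagram of this order has one gluon and six
photon vertices. The transverse spin projector is chirally odd, so both
incoming quarks must lie on one Dirac trace. By color conservation, a single
gluon cannot join this trace to another. The trace thus carries at least one
photon vertex on each side of the cut. The observed lepton line then has four,
three or two vertices.
\begin{itemize}
\item Diagrams with four vertices give $\Omega^{\rm if}$.
\item Diagrams with three vertices are odd under
$\ell^+\leftrightarrow\ell^-$ by Furry's theorem. They cancel in the average
over $\phi_3$ and $\phi_4$.
\item In diagrams with two vertices, the two spare vertices either form a
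vacuum polarization loop or lie on the quark trace. The latter diagrams arise
from the single-trace QCD diagrams with two gluons and no three-gluon vertex,
by turning either gluon into a photon. The color factors $C_F^2$ and
$C_F(C_F-C_A/2)$ then both become $2C_FQ_q^2$, as in~\cite{dFDF}. The same
replacement applies to the collinear counterterms, since transversity mixes
with neither gluons nor photons.
\end{itemize}
The sum of these contributions is (\ref{mixed}).

\topic{Remaining theoretical uncertainties}

Our results are analytic. We have not implemented them in a Monte Carlo
program or convolved them with parton densities. Power corrections, multiple
photon emission and loop corrections to $\gamma\gamma\to\ell^+\ell^-$ are not
included. The closed formulas refer to bare leptons without angular cuts;
other selections require the differential result.

At order $\alpha\alpha_s$ only the transverse part is treated. With weak
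bosons present, Eq.~(\ref{if}) is only a part of that correction. The
functions $\omega_F$ and $\omega_{qq}$ in (\ref{mixed}) were computed
in~\cite{NNLO} by partly numerical methods, and their full expressions are
announced there for a later publication.

\section{Conclusion}

The one-loop EW description of the neutral current DY process has been
extended to arbitrary polarization of both hadrons, with polarized
photon-induced channels and $\MSbar$ subtraction for all three leading-twist
quark densities. For the double transverse spin cross section, the radiation
of one photon is given in closed form, and so is the initial--final correction
of order $\alpha\alpha_s$. These formulas refer to the same observable and
scheme as the NNLO QCD result~\cite{NNLO} and can be added to it directly.

\end{document}
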